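\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\K}{\mathbb K}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathbb O}
\newcommand{\PP}{\mathbb P}
\newcommand{\C}{\mathcal C}
\newcommand{\mL}{\mathcal L}
\newcommand{\mO}{\mathcal O}
\newcommand{\hK}{\widehat{\K}}
\newcommand{\hJ}{\widehat J}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nrd}{Nrd}
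\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\rowsp}{rowsp}
\DeclareMathOperator{\colsp}{colsp}
\DeclareMathOperator{\rsupp}{rsupp}
\DeclareMathOperator{\csupp}{csupp}

\title{One-weight rank-metric codes over infinite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we extend to infinite fields the incidence identities of Alfarano, Borello and Neri, and we answer their question whether a one-weight $[m\times n,k,d]$ code over an infinite field must satisfy $k\le m+n-d$. The answer is negative: derivations of Albert division algebras give a one-weight $[25\times25,31,24]$ code over $\Q(t)$, and the excess $k-(m+n-d)$ is unbounded over this field. On the other hand, we prove the stronger bound $k\le\max\{m,n\}$ over every infinite field when $d$ is odd or $d\le4$. This bound, stated for all $d$ by Beasley and Laffey in 1990, fails in the first remaining case, as we show with an explicit one-weight $[7\times7,8,6]$ code over $\Q$.
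\end{abstract}

\maketitle

\section*{Introduction}

A matrix rank-metric code is one of the three slice spaces of a tensor, and many of its properties are easier to see on the other two. Alfarano, Borello and Neri \cite{ABN} turned this observation into a correspondence between codes and systems. Over finite fields, they proved Delsarte-type identities linking the two sides \cite[Theorems 3.11 and 3.16]{ABN}. From these they deduced that column- and row-faithfulness agree, and that a $k$-dimensional space of $m\times n$ matrices whose nonzero elements all have rank $d$ satisfies
\begin{equation}\label{eq:weak}
k\le m+n-d,
\end{equation}
a bound due to Dumas, Gow, McGuire and Sheekey \cite{DGMS}. The proofs are counting arguments, and \cite[Section 5]{ABN} ends by asking whether these two statements hold over infinite fields.

The second question has a long history. In 1990, Beasley and Laffey \cite{BL} stated the stronger inequality
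\begin{equation}\label{eq:strong}
k\le\max\{m,n\}
\end{equation}
for every field with more than $d$ elements. Their erratum restricts the result to $\max\{m,n\}\ge2d-1$. Gow \cite{Gow} later proved \eqref{eq:strong} for finite fields with more than $d$ elements. The counterexamples he lists, such as those of \cite{Beasley,Boston}, are all binary, and he records the suspicion that counterexamples occur only over fields with at most $d$ elements. Over the complex and the real numbers, the problem has been treated with characteristic classes \cite{Sylvester,Westwick,Meshulam}. For a general infinite field, we know of no improvement on the range given in the erratum.

\medskip

\textbf{Our contribution.} We first show that the identities of \cite{ABN} have a counterpart over every infinite field, in which cardinalities become dimensions; see Theorem~\ref{thm:identities}. We use it to prove \eqref{eq:strong} over every infinite field in three cases: when $d$ is odd, when $d\le4$, and when the code is nondegenerate and $\max\{m,n\}\ge3d/2$; see Theorems~\ref{thm:parity} and~\ref{thm:small}.

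Our main results show that neither bound holds in general. We construct a one-weight $[7\times7,8,6]$ code over $\Q$, which disproves the original statement of Beasley and Laffey; see Theorem~\ref{thm:Q}. By the results above, no counterexample over an infinite field has smaller rank or smaller matrices. We then disprove \eqref{eq:weak}, answering the second question of \cite{ABN}. More precisely, we construct one-weight codes with parameters
\[
[25\times25,31,24]\ \text{ over }\Q(t),\qquad [25\times25,38,24]\ \text{ over }\K_0(t_1,\ldots,t_5),
\]
where $\K_0$ is any infinite field of characteristic different from $2$ and $3$; see Theorem~\ref{thm:main}. For these sizes, \eqref{eq:weak} would give $k\le26$. The first question of \cite{ABN} has an elementary positive answer, which we record in Remark~\ref{rem:faithful}.

The constructions are guided by Theorem~\ref{thm:primes}, which shows that the constancy of the rank in a counterexample cannot be forced by a divisibility condition at a single prime. We therefore combine two primes. A division algebra of degree three leaves only a few ways for the rank to drop, and we exclude these by a sign argument or by the parity of a valuation.

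\medskip

\textbf{Outline.} Section~\ref{sec:background} fixes the notation. Section~\ref{sec:identities} contains the incidence identities, and Section~\ref{sec:bounds} the upper bounds. The code over $\Q$ is given in Section~\ref{sec:Q}, and the codes violating \eqref{eq:weak} in Section~\ref{sec:albert}. The last two sections do not depend on Sections~\ref{sec:identities} and~\ref{sec:bounds}.

\section{Background and notations}\label{sec:background}

Let $\K$ be a field. An $[m\times n,k,d]_\K$ \textbf{code} is a subspace $\C\subseteq\K^{m\times n}$ of dimension $k\ge1$ in which the least rank of a nonzero element is $d$. It is \textbf{one-weight} if all its nonzero elements have rank $d$.

\begin{notation}
Vectors are columns. For a space of matrices $\mathcal D$, we write $\rsupp(\mathcal D)$ and $\csupp(\mathcal D)$ for the sums of the row spaces and of the column spaces of its elements. A code is \textbf{nondegenerate} if these have dimensions $n$ and $m$, respectively. Every code becomes nondegenerate after changing bases and deleting zero rows and columns.

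Given a basis $M_1,\ldots,M_k$ of $\C$, put $M(u):=\sum_iu_iM_i$ for $u\in\K^k$. For $v\in\K^n$, let $X(v)\in\K^{k\times m}$ be the matrix with rows $(M_iv)^\top$. Then
\begin{equation}\label{eq:slices}
u^\top X(v)=(M(u)v)^\top,\qquad \rk X(v)=\dim\C v.
\end{equation}
For a nondegenerate code, $X(\K^n)$ is the \textbf{column-system} associated with $\C$ in \cite{ABN}.

For a set $\mathcal A$ of rational points of a $\K$-variety, $\dim\mathcal A$ is the dimension of its Zariski closure, with $\dim\emptyset=-\infty$.
\end{notation}

We will often use that, over an infinite field, two nonempty Zariski-open subsets of a vector space meet. We also need the following classical lemma; see also \cite[Lemma 2.3]{dSP}.

\begin{lemma}[Flanders \cite{Flanders}, Atkinson \cite{Atkinson}]\label{lem:FA}
Let $\K$ be infinite, and let $M_0$ have maximum rank in a subspace $\C\subseteq\K^{m\times n}$. Then $\C v\subseteq\colsp(M_0)$ for every $v\in\ker M_0$. More precisely, if $M_0=\left(\begin{smallmatrix}I_d&0\\0&0\end{smallmatrix}\right)$, then every $M\in\C$ has the block form
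\[
M=\begin{pmatrix}A(M)&B(M)\\C(M)&0\end{pmatrix},\qquad\text{with } C(M)A(M)^jB(M)=0\ \text{ for all }j\ge0.
\]
\end{lemma}

\section{Incidence identities over arbitrary fields}\label{sec:identities}

In this section, we compare the supports of the subcodes of $\C$ with those of the subspaces of its column-system. Define
\begin{align*}
\mathcal A_r^{(t)}&:=\{U\subseteq\K^k\,:\,\dim U=t,\ \dim\rsupp(M(U))=r\},\\
\mathcal B_i^{(s)}&:=\{V\subseteq\K^n\,:\,\dim V=s,\ \dim\csupp(X(V))=i\}.
\end{align*}
These are sets of rational points of Grassmannians.

\begin{theorem}\label{thm:identities}
Let $\C$ be an $[m\times n,k,d]_\K$ code, and let $0\le t\le k$ and $0\le s\le n$.
\begin{enumerate}
\item If $\K=\F_q$, then
\[
\sum_r|\mathcal A_r^{(t)}|\binom{n-r}{s}_q=\sum_i|\mathcal B_i^{(s)}|\binom{k-i}{t}_q.
\]
\item If $\K$ is infinite, then
\[
\boxed{\max_{r\le n-s}\bigl\{\dim\mathcal A_r^{(t)}+s(n-r-s)\bigr\}=\max_{i\le k-t}\bigl\{\dim\mathcal B_i^{(s)}+t(k-i-t)\bigr\}.}
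\]
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\mathcal I$ be the set of pairs of subspaces $(U,V)$, of dimensions $t$ and $s$, with $M(U)V=0$. By \eqref{eq:slices}, this condition is equivalent both to $V\subseteq\rsupp(M(U))^\perp$ and to $U\subseteq\csupp(X(V))^\perp$. Counting $\mathcal I$ in two ways gives (1).

Let $\K$ be infinite and $r\le n-s$. The set $\mathcal A_r^{(t)}$ consists of the rational points of a locally closed subvariety, on which the spaces $\rsupp(M(U))^\perp$ form a vector bundle of rank $n-r$. This bundle is trivial on a finite open cover defined over $\K$. Hence the part of $\mathcal I$ above $\mathcal A_r^{(t)}$ is a finite union of sets isomorphic to $\mathcal A'\times\mathrm{Gr}(s,n-r)(\K)$, where the sets $\mathcal A'$ cover $\mathcal A_r^{(t)}$. The rational points of a Grassmannian are dense, so this part has dimension $\dim\mathcal A_r^{(t)}+s(n-r-s)$. Thus the left-hand side of (2) equals $\dim\mathcal I$. By symmetry, so does the right-hand side.
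\end{proof}

For $s=1$, part (1) is \cite[Theorem 3.16]{ABN}. For general $s$, it is a form of the Greene-type identity of Imamura, Kawabuchi and Shiromoto \cite{IKS}, and we include it only for comparison. Part (2) gives the lower bound in the next result, while the upper bound is Gow's observation \cite[Lemma 2]{Gow}.

\begin{corollary}\label{cor:generic}
Let $\K$ be infinite and let $\C$ be a one-weight $[m\times n,k,d]_\K$ code with $k>m$.
\begin{enumerate}
\item We have $d<n$ and $\max_v\rk X(v)=d$.
\item If $O\subseteq\K^n$ is nonempty and open, then the nonzero codewords whose kernel meets $O$ form a nonempty open subset of $\C$.
\end{enumerate}
\end{corollary}

\begin{proof}
Since $k>m$, every $v\in\K^n$ is killed by a nonzero codeword. Thus $d<n$, and $\rho:=\max_v\rk X(v)$ is at most $d$ by Lemma~\ref{lem:FA}. The set $\mathcal B_\rho^{(1)}$ is dense in $\PP^{n-1}$, so Theorem~\ref{thm:identities}(2) with $s=t=1$ gives
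\[
(k-1)+(n-d-1)\ge(n-1)+(k-\rho-1).
\]
Hence $\rho=d$.

The set in (2) is nonempty by the first sentence of this proof. Let $M\ne0$ and $v\in O\cap\ker M$. Since the rank is constant, Cramer's rule gives a rational map $M'\mapsto v(M')\in\ker M'$, regular at $M$, with $v(M)=v$. Then $v(M')\in O$ in a neighbourhood of $M$.
\end{proof}

\begin{remark}\label{rem:faithful}
A nondegenerate code is column-faithful in the sense of \cite{ABN} when $\rk X(v)=m$ for all $v\ne0$, and row-faithful when $\C^\top$ is column-faithful. By \eqref{eq:slices}, each condition says that $w^\top\C v\ne0$ for all nonzero $v$ and $w$. The two notions therefore agree over every field, and coincide with the transitivity of operator spaces \cite{Azoff}. Nondegeneracy is needed, since appending a zero column preserves the space $X(\K^n)$ but destroys row-faithfulness.
\end{remark}

\section{Bounds for one-weight codes}\label{sec:bounds}

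We now study the codes that violate \eqref{eq:strong}. In the whole section,
\[
\boxed{\K\text{ is an infinite field, of any characteristic.}}
\]

\subsection{Restrictions on the parameters}

The idea is to attach to such a code an alternating form of rank $d$.

\begin{theorem}\label{thm:parity}
Let $\C$ be a one-weight $[m\times n,k,d]_\K$ code with $k>\max\{m,n\}$. Then $d$ is even and $d<\min\{m,n\}$. If $\C$ is nondegenerate, then moreover
\[
k+\max\{m,n\}\le3d.
\]
\end{theorem}

\begin{proof}
Apply Corollary~\ref{cor:generic} to $\C$ and to $\C^\top$. We obtain $d<\min\{m,n\}$, and we find a nonzero $M_0\in\C$ and vectors $v,w$ with
\[
M_0v=0,\qquad w^\top M_0=0,\qquad \dim\C v=\dim w^\top\C=d.
\]
Change bases so that $M_0$ is as in Lemma~\ref{lem:FA}. The first $d$ coordinates of $v$ and $w$ vanish; let $v_0$ and $w_0$ consist of the remaining ones. The linear maps
\[
\beta:\C\to\K^d,\ \ M\mapsto B(M)v_0,\qquad\quad \gamma:\C\to\K^{1\times d},\ \ M\mapsto w_0^\top C(M)
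\]
are surjective, so the bilinear form $(M,M')\mapsto\gamma(M)\beta(M')$ has rank $d$. It is alternating because $C(M)B(M)=0$. Hence $d$ is even.

The radical of this form is $\C_0:=\ker\beta=\ker\gamma$. It has dimension $k-d$ and contains $M_0$. Let $N\in\C_0$ be nonzero. Since $Nv=0$, Lemma~\ref{lem:FA} gives $\colsp(N)=\C v=\K^d\oplus0$, so $C(N)=0$. In the same way $B(N)=0$, and therefore $A(N)$ is invertible. Applying Lemma~\ref{lem:FA} with $j=1$ to $M+N$ and to $M$, we get
\begin{equation}\label{eq:CAB}
C(M)A(N)\beta(M)=0\qquad\text{for all }M\in\C,\ N\in\C_0.
\end{equation}
By polarization,
\begin{equation}\label{eq:polar}
C(M)A(N)\beta(M')=-C(M')A(N)\beta(M)\qquad\text{for all }M,M'\in\C,\ N\in\C_0.
\end{equation}

Now let $\C$ be nondegenerate. For a nonzero $y\in\K^{m-d}$, the space $R_y:=\{y^\top C(M):M\in\C\}$ is then nonzero. We claim that $R_yA(N)\subseteq R_y$ for all $N\in\C_0$. Let $z\in\K^d$ satisfy $R_yz=0$, and write $z=\beta(M')$. Eq.~\eqref{eq:polar} with $N=M_0$ gives $y^\top C(M')\beta(M)=0$ for all $M$, so $y^\top C(M')=0$. Eq.~\eqref{eq:polar} with arbitrary $N$ then gives $R_yA(N)z=0$, which proves the claim. For a nonzero $x\in R_y$, the map $N\mapsto xA(N)$ thus embeds $\C_0$ in $R_y$. Consequently,
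\[
\dim R_y\ge k-d>m-d.
\]

Choose $M\in\C$ such that $\beta(M)\ne0$ and $\rk C(M)$ is as large as possible. If $y^\top C(M)=0$ for some $y\ne0$, then Lemma~\ref{lem:FA}, applied to the space $C(\C)^\top$, gives $R_y\subseteq\rowsp C(M)$. This contradicts the last inequality. So $\rk C(M)=m-d$ and $\dim\ker C(M)=2d-m$. By \eqref{eq:CAB}, the map $N\mapsto A(N)\beta(M)$ embeds $\C_0$ in $\ker C(M)$. Hence $k+m\le3d$, and transposing gives $k+n\le3d$.
\end{proof}

In particular, \eqref{eq:strong} holds for nondegenerate codes with $\max\{m,n\}\ge3d/2$. Moreover, every code violating \eqref{eq:strong} has $k\le2d-1$, so the theorem contains the corrected result of \cite{BL} for infinite fields.

\begin{theorem}\label{thm:small}
Let $\C$ be a one-weight $[m\times n,k,d]_\K$ code. If $d$ is odd or $d\le4$, then $k\le\max\{m,n\}$.
\end{theorem}

\begin{proof}
Suppose that $k>\max\{m,n\}$. We may assume that $\C$ is nondegenerate. By Theorem~\ref{thm:parity}, $d$ is even and $d<\min\{m,n\}\le\max\{m,n\}<3d/2$. This settles $d$ odd and $d=2$, and leaves $d=4$, $m=n=5$. Passing to a subcode, we assume $k=6$.

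By Corollary~\ref{cor:generic}, the $6\times5$ matrix of linear forms $X(v)$ has generic rank $4$. Its kernel is spanned by a vector $\Phi(v)$ of homogeneous polynomials of some degree $\delta$ with no common factor. Thus $\Phi(v)^\top Mv=0$ for all $M\in\C$.

Suppose first that $\delta\ge2$. The common zeros of $\Phi$ have codimension at least two in $\PP^4$. So there is a plane $P=\langle v_1,v_2\rangle\subseteq\K^5$ with $\rk X(v_1)=4$ such that $\Phi$ has no zero on the line $\PP(P)$, even over $\overline\K$. On this line, consider the complex
\[
\C\otimes\mO\xrightarrow{\ M\mapsto Mv\ }\mO(1)^5\xrightarrow{\ \Phi^\top\ }\mO(1+\delta).
\]
The second map is onto, so its kernel has rank $4$ and degree $4-\delta\le2$. The image of the first map is a subsheaf of this kernel of the same rank, so it has degree at most $2$. The kernel of the first map is therefore a subbundle $\mO(-a)\oplus\mO(-b)$ with $a+b\le2$. No nonzero codeword vanishes on $P$, so $a,b\ge1$, and thus $a=b=1$. This yields codewords $N_1,N_2,N_1',N_2'$, with $N_i,N_i'$ independent for $i=1,2$, such that identically
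\[
(x_1N_1+x_2N_2)(x_1v_1+x_2v_2)=(x_1N_1'+x_2N_2')(x_1v_1+x_2v_2)=0.
\]
The space $\langle N_i,N_i'\rangle$ kills $v_i$, so these two spaces meet trivially. Their sum $\mathcal D$ has dimension $4$ and maps $P$ into a plane $Y$ containing $N_1v_2$ and $N_1'v_2$. Each $M\in\mathcal D$ induces maps $M':P\to Y$ and $M'':\K^5/P\to\K^5/Y$. The map $M\mapsto M'$ is injective, hence bijective, so $\det M'$ is a nonzero polynomial on $\mathcal D$. Since $\det M$ vanishes identically, so does $\det M''$. On the other hand, $\rk M''\ge\rk M-2=2$ for $M\ne0$. The maps $M''$ thus form a one-weight $[3\times3,4,2]_\K$ code, which we have already excluded.

Hence $\delta\le1$. By Corollary~\ref{cor:generic}(2), every $M$ in a nonempty open subset of $\C$ kills some $v$ with $\rk X(v)=4$ and $\Phi(v)\ne0$. Then $\colsp(M)=\C v=\Phi(v)^\perp$, that is, $\ker M^\top=\langle\Phi(v)\rangle$. By Corollary~\ref{cor:generic}(2) for $\C^\top$, these kernels do not all lie in a proper subspace. So $\delta=1$ and $\Phi$ is an invertible matrix. Now $\Phi^\top\C$ is a $6$-dimensional one-weight code inside the space $\bigwedge^2\K^5$ of alternating matrices.

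The quotient $W:=\bigwedge^2\K^5/\Phi^\top\C$ has dimension $4$. A nonzero functional $\lambda$ on $W$ defines an alternating form on $\K^5$, which has a nonzero vector $x$ in its radical. The $4$-dimensional space $x\wedge\K^5$ maps into the $3$-dimensional space $\ker\lambda$. So $\Phi^\top\C$ contains a nonzero matrix $x\wedge y$, of rank $2$, a contradiction.
\end{proof}

The last paragraph of the proof is a linear-algebra version of the theorem of Enriques and Swinnerton-Dyer that quintic del Pezzo surfaces have rational points \cite{SD}; compare also \cite{GQ}.

\subsection{Restrictions on the field}

The next result transfers the characteristic class method of \cite{Sylvester,Westwick,Meshulam} to Chow rings modulo a prime.

\begin{theorem}\label{thm:primes}
Let $\C$ be a one-weight $[m\times n,k,d]_\K$ code with $k>\max\{m,n\}$. For every prime $p$, there is a finite extension $\F/\K$ of degree prime to $p$ such that $\C\otimes\F$ has a nonzero element of rank less than $d$. In particular, \eqref{eq:strong} holds if the degrees of all finite extensions of $\K$ are powers of one prime.
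\end{theorem}

\begin{proof}
Let $Z\subseteq\PP^{k-1}$ be the locus where $\rk M(u)<d$, and let $U$ be its complement. Suppose that $p$ divides the degree of every closed point of $Z$. The degree of a subvariety of $Z$ is the degree of a zero-cycle on it, so it is also divisible by $p$. The localization sequence \cite[Proposition 1.8]{Fulton} then gives $\mathrm{CH}^*(U)/p=\F_p[\xi]/(\xi^k)$, where $\xi$ is the hyperplane class.

As $\K$ is infinite, the minors of $M(u)$ of order $d+1$ vanish identically. So $M(u):\mO(-1)^n\to\mO^m$ has constant rank $d$ on $U$, and its kernel $\mathcal K$, image $\mathcal E$ and cokernel $\mathcal N$ are vector bundles. Their total Chern classes are polynomials in $\xi$, of degrees at most the ranks, and
\[
c(\mathcal E)c(\mathcal N)=1,\qquad c(\mathcal K)c(\mathcal E)=(1-\xi)^n.
\]
Since $m,n<k$, both identities hold in $\F_p[\xi]$. The first gives $c(\mathcal E)=1$. The second then gives $\deg c(\mathcal K)=n$, although $\mathcal K$ has rank $n-d$.
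\end{proof}

\section{A one-weight code over the rationals}\label{sec:Q}

By Theorems~\ref{thm:parity} and~\ref{thm:small}, a code violating \eqref{eq:strong} over an infinite field has $d\ge6$, $m,n\ge7$ and $k\ge8$. In this section, we attain all these values at once.

Let $h_a:=2\cos(2^a\pi/9)$ for $a=1,2,3$. These are the roots of $X^3-3X+1$, so $h_1+h_2+h_3=0$ and $h_1h_2h_3=-1$. Put
\[
g:=\frac{2+i}{2-i},\qquad h:=\begin{pmatrix}h_1&0&0\\0&h_2&0\\0&0&h_3\end{pmatrix},\qquad j:=\begin{pmatrix}0&1&0\\0&0&1\\g&0&0\end{pmatrix},
\]
and let $B\subseteq\mathbb C^{3\times3}$ be the $\Q(i)$-algebra generated by $h$ and $j$. Since $jhj^{-1}=h^2-2$ and $j^3=g$, it is a cyclic algebra of degree $3$. The polynomial $X^3-3X+1$ has no root modulo $5$, so the prime $(2+i)$ is inert in $\Q(i,h_1)$. As $g$ has valuation $1$ at this prime, it is not a norm from $\Q(i,h_1)$. Hence $B$ is a division algebra.

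The conjugate transpose satisfies $h^*=h$ and $j^*=j^{-1}$. So $\tau(x):=hx^*h^{-1}$ is an involution of $B$, acting on $\Q(i)$ by conjugation. Define
\[
V:=\{x\in B\,:\,\tau(x)=x,\ \tr x=0\},\qquad H:=\{x\in V\,:\,\tr(hx)=0\}.
\]
We have $B=\Q(i)\oplus V\oplus iV$. Thus $\dim_\Q V=8$, and $\tr(xy)$ is a nondegenerate $\Q$-valued form on $V$. Since $h\in V$, we have $\dim_\Q H=7$.

\begin{lemma}\label{lem:definite}
We have $\tr(hu^2)>0$ for every nonzero $u\in H\otimes\R$.
\end{lemma}

\begin{proof}
Write $u=hy$, so that $y$ is Hermitian. The diagonal of $u$ is real and orthogonal to $(1,1,1)$ and $(h_1,h_2,h_3)$. So it equals $c\,(h_2-h_3,h_3-h_1,h_1-h_2)$ for some $c\in\R$. From $h_1+h_2+h_3=0$ we get $(h_a+h_b)h_ah_b=-h_1h_2h_3=1$ for $a\ne b$, and
\[
h_1(h_2-h_3)^2+h_2(h_3-h_1)^2+h_3(h_1-h_2)^2=-9h_1h_2h_3=9.
\]
Therefore
\[
\tr(hu^2)=\sum_ah_au_{aa}^2+\sum_{a<b}(h_a+h_b)h_ah_b|y_{ab}|^2=9c^2+\sum_{a<b}|y_{ab}|^2>0.\qedhere
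\]
\end{proof}

\begin{theorem}\label{thm:Q}
The restrictions to $H$ of the alternating forms
\[
\boxed{\omega_u(x,y):=\tr\bigl(i(ux-xu)y\bigr),\qquad u\in V,}
\]
form a one-weight $[7\times7,8,6]_\Q$ code.
\end{theorem}

\begin{proof}
Let $u\in V$ be nonzero. For $x\in V$ we have $i(ux-xu)\in V$. So $\omega_u$ is a $\Q$-valued alternating form on $V$, whose radical $R$ consists of the elements commuting with $u$. Since $B$ is a division algebra of degree $3$ and $u$ is not central, the centralizer of $u$ is the cubic extension $\Q(i)[u]$ of $\Q(i)$. Hence $R$ has basis $u$, $u^2-\frac13\tr(u^2)$, and $\omega_u$ has rank $6$ on $V$.

If $R\subseteq H$, then $u\in H$ and $\tr(hu^2)=0$, against Lemma~\ref{lem:definite}. So $H+R=V$, and $\omega_u$ has rank $6$ on $H$ as well. In particular, the linear map $u\mapsto\omega_u|_H$ is injective.
\end{proof}

\begin{remark}
Lemma~\ref{lem:definite} also shows that $ih$ is not a bracket in the real simple Lie algebra $iV\otimes\R\cong\mathfrak{su}(2,1)$. Indeed, $ih=[iu,iu']$ would imply $\tr(hu)=\tr(hu^2)=0$, and hence $u=0$. So this algebra has bracket width greater than one. According to \cite{AR}, no finite-dimensional simple Lie algebra with this property was known.
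\end{remark}

\section{One-weight codes from Albert algebras}\label{sec:albert}

The code of Theorem~\ref{thm:Q} meets \eqref{eq:weak} with equality. It comes from the derivations $x\mapsto i(ux-xu)$ of a Jordan algebra of dimension $9$. To exceed \eqref{eq:weak}, we pass to the exceptional Jordan algebras, which have dimension $27$ and a $52$-dimensional space of derivations. In the whole section,
\[
\boxed{\text{all fields have characteristic different from $2$ and $3$.}}
\]

\subsection{Albert algebras}

Let $\OO$ be the algebra of Cayley octonions over a field. It has an orthonormal basis $(e_\alpha)_{\alpha\in\F_2^3}$ for an inner product $\langle\cdot,\cdot\rangle$, with $e_0=1$, $e_\alpha e_\beta=\pm e_{\alpha+\beta}$, and $e_\alpha^2=-1$ for $\alpha\ne0$. Let $H_3(\OO)$ be the space of Hermitian $3\times3$ matrices, with product $x\circ y=\frac12(xy+yx)$ and trace $\Tr$. We write $E_1,E_2,E_3$ for the diagonal idempotents and $L_x$ for multiplication by $x$. For $i\ne j$, the matrix $a[ij]$ has entries $a$ and $\bar a$ in positions $(i,j)$ and $(j,i)$ and zeros elsewhere, and $J_{ij}:=\OO[ij]$.

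An \textbf{Albert algebra} over $\K$ is an algebra $J$ that becomes isomorphic to $H_3(\OO)$ over a separable closure. It is a \textbf{division algebra} if $\K[x]$ is a field for every $x\in J$. We use the following standard facts. For (A1) and (A2), see \cite[Chapter IX]{Jacobson} and \cite[Chapters 5 and 7]{SV}. For (A3), which is the second Tits construction, see \cite[\S39]{KMRT}.

\begin{itemize}\setlength{\itemsep}{0.6em}
\item[(A1)] The form $\Tr(x\circ y)$ is nondegenerate, and all derivations are skew for it. In a division algebra, $\K[x]$ is a cubic field for every $x\notin\K$. Over a separably closed field, any three nonzero orthogonal idempotents are mapped to $E_1,E_2,E_3$ by an isomorphism with $H_3(\OO)$.

\item[(A2)] Let $\{i,j,l\}=\{1,2,3\}$ and $N_l:=\langle E_i-E_j\rangle\oplus J_{ij}$. Restriction to $N_l$ identifies the derivations of $H_3(\OO)$ that kill $E_l$ with $\mathfrak{so}(N_l)$, and $J_{il}\oplus J_{jl}$ is the spin module. So, if such a derivation has eigenvalues $0,\pm\lambda_1,\ldots,\pm\lambda_4$ on $N_l$, then its $27$ eigenvalues are
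\[
0,\ 0,\ 0,\qquad\pm\lambda_1,\ldots,\pm\lambda_4,\qquad\tfrac12(\pm\lambda_1\pm\lambda_2\pm\lambda_3\pm\lambda_4).
\]
We then say that it has \textbf{type} $(\lambda_1,\ldots,\lambda_4)$.

\item[(A3)] Let $\K'/\K$ be a quadratic extension. Let $B$ be a central simple $\K'$-algebra of degree $3$ with a unitary $\K'/\K$-involution $\tau$, and let $H(B,\tau)$ be the Jordan algebra of its symmetric elements. A pair $(u,\mu)\in H(B,\tau)\times\K'^\times$ is \textbf{admissible} if $\Nrd(u)=\mu\bar\mu$. Every admissible pair defines an Albert algebra $J(B,\tau,u,\mu)$ over $\K$, compatibly with scalar extension, and
\[
J(B,\tau,u,\mu)\cong J\bigl(B,\tau,wu\tau(w),\Nrd(w)\mu\bigr)\qquad\text{for all }w\in B^\times.
\]
It is a division algebra if and only if $\mu\notin\Nrd(B^\times)$. Every Albert algebra containing $H(B,\tau)$ as a unital subalgebra arises from an admissible pair.
\end{itemize}

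\subsection{From derivations to codes}

We isolate two conditions which force the rank to be constant and which can be tested after reduction modulo a valuation.

\begin{definition}
Let $J$ be an Albert algebra over $\K$. A subspace $\mL\subseteq\Der(J)$ is \textbf{cube-free} if no nonzero element of $\mL$ has a characteristic polynomial that is a cube in $\overline\K[X]$. Given $h\in J$, an element $x\in J$ is \textbf{$h$-null} if
\[
\Tr(x)=\Tr(h\circ x)=\Tr(h\circ x^2)=0.
\]
\end{definition}

\begin{proposition}\label{prop:code}
Let $J$ be an Albert division algebra over $\K$, and let $\mL\subseteq\Der(J)$ be cube-free of dimension $k$. Let $h\in J$ have trace zero, and suppose that $0$ is the only $h$-null element. Then the alternating forms
\[
\omega_D(x,y):=\Tr(Dx\circ y),\qquad D\in\mL,
\]
restricted to $H:=\langle1,h\rangle^\perp$, form a one-weight $[25\times25,k,24]_\K$ code.
\end{proposition}

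\begin{proof}
Let $D\in\mL$ be nonzero. We first show that $\dim\ker D\le3$. The trace form is nondegenerate on every unital subalgebra of $J$, because such a subalgebra contains the inverses of its nonzero elements and $\Tr(x\circ x^{-1})=3$. Suppose that the unital subalgebra $\ker D$ has dimension greater than $3$. Then it contains a cubic field $E$, and an element $z\in E^\perp$ with $\Tr(z^2)\ne0$.

Over a separable closure, $E$ is spanned by three orthogonal idempotents, which we take to be $E_1,E_2,E_3$. Write $z=z_{12}+z_{13}+z_{23}$ with $z_{ij}\in J_{ij}$. The Galois group permutes the $E_i$ transitively, and hence also the three scalars $\Tr(z_{ij}^2)$. Their sum is $\Tr(z^2)$, so none of them is zero. Since $D$ kills each $E_i$, it preserves each $J_{ij}$, and so it kills each $z_{ij}$. Thus $D$ commutes with $L_{z_{ij}}:J_{jl}\to J_{il}$. This map is bijective, because the identity $\bar a(ab)=\langle a,a\rangle b$ in $\OO$ gives
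\[
z_{ij}\circ(z_{ij}\circ y)=\tfrac18\Tr(z_{ij}^2)\,y\qquad\text{for }y\in J_{jl}.
\]
So $D$ has the same characteristic polynomial $f$ on $J_{12}$, $J_{13}$ and $J_{23}$. Its characteristic polynomial on $J$ is then $(Xf)^3$, a contradiction.

The hypothesis forces $h\ne0$, so $H$ is a hyperplane of the $26$-dimensional space $1^\perp$. The radical of $\omega_D$ on $1^\perp$ is $R:=1^\perp\cap\ker D$. If $R=0$, then $\omega_D$ has rank $24$ on every hyperplane. Otherwise, take a nonzero $x\in R$. Then $\ker D=\K[x]$, so $R$ has basis $x$, $x^2-\frac13\Tr(x^2)$. As $x$ is not $h$-null, we have $R\not\subseteq H$. Hence $H+R=1^\perp$, and again $\omega_D$ has rank $24$ on $H$.
\end{proof}

\subsection{Two gradings}

Let $J_0:=H_3(\OO)$ over a field $\K_0$, and let $h_0:=E_1+E_2-2E_3$. We consider two settings. In each of them $J_0$ is graded by $\F_2^r$, with $E_1,E_2,E_3$ in degree zero.
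\begin{itemize}\setlength{\itemsep}{0.4em}
\item[(I)] $\K_0=\Q$, $r=1$ and $k=31$. The space $J_{12}$ has degree $0$, while $J_{13}$ and $J_{23}$ have degree $1$.
\item[(II)] $\K_0$ is infinite, $r=5$ and $k=38$. The elements $e_\alpha[12]$, $e_\alpha[13]$ and $e_\alpha[23]$ have degrees $(\alpha,1,0)$, $(\alpha,0,1)$ and $(\alpha,1,1)$.
\end{itemize}
These gradings, and those they induce on $\Der(J_0)$, are well known; see \cite{DM,EK}.

\begin{lemma}\label{lem:gradings}
In both settings, no nonzero homogeneous element of $J_0$ is $h_0$-null. Moreover, there are cube-free spaces $\mL_\epsilon$ of derivations of degree $\epsilon$, for $\epsilon\in\F_2^r$, with $\sum_\epsilon\dim\mL_\epsilon=k$.
\end{lemma}

\begin{proof}
An element orthogonal to $1$ and $h_0$ has the form $x=c(E_1-E_2)+a[12]+b[13]+b'[23]$, and
\[
\Tr(h_0\circ x^2)=2c^2+2\langle a,a\rangle-\langle b,b\rangle-\langle b',b'\rangle.
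\]
For a nonzero homogeneous $x$, the nonzero terms have the same sign in (I), and there is exactly one nonzero term in (II). This proves the first claim.

For $i<j$ and $z=e_\alpha[ij]$, consider the inner derivation $D_z:=[L_{E_j},L_z]$. It has the same degree as $z$ and kills $E_l$, and
\[
D_z(E_i-E_j)=\tfrac12z,\qquad D_z(y)=-\tfrac14\Tr(z\circ y)(E_i-E_j)\quad\text{for }y\in J_{ij}.
\]
So it has type $(\lambda,0,0,0)$ with $\lambda^2=-\frac14$. By (A2), $\lambda$ is a simple eigenvalue, and the line spanned by $D_z$ is cube-free. Note also that, by the uniqueness in (A2), a homogeneous element of $\mathfrak{so}(N_3)$ extends to a homogeneous derivation of the same degree.

\smallskip
\textit{Setting} (I). Let $\mL_1:=\{[L_{E_3},L_z]:z\in J_{13}\oplus J_{23}\}$. It has dimension $16$, since $[L_{E_3},L_z]E_3=-z/4$. Over $\R$, the automorphisms fixing $E_3$ form the group $\mathrm{Spin}(9)$, which is transitive on the spheres of its spin module. So every nonzero element of $\mL_1$ is conjugate over $\R$ to a nonzero multiple of $D_{1[13]}$, and $\mL_1$ is cube-free.

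Identify $N_3$ with $\Q\oplus\OO$ through $(c,x)\mapsto c(E_1-E_2)+x[12]$. Let $\mL_0$ consist of the extensions of the skew maps
\[
(c,x)\longmapsto(-\langle b,x\rangle,\ ax+cb),\qquad a,b\in\OO,\ \ \bar a=-a.
\]
It has dimension $15$. Let $(a,b)\ne(0,0)$, and put $y:=|a|$ and $p:=\sqrt{|a|^2+|b|^2}>0$. Over $\R$, left multiplication by $a$ is $y$ times an orthogonal complex structure. Splitting off a complex line containing $b$, we see that the derivation has type $\sqrt{-1}\,(p,y,y,y)$. By (A2), its characteristic polynomial is a cube times
\[
(X^2+p^2)\bigl(X^2+\tfrac14(p+3y)^2\bigr)\bigl(X^2+\tfrac14(p-3y)^2\bigr).
\]
If this were a cube, then $4p^2=(p+3y)^2=(p-3y)^2$. The second equality gives $y=0$, and the first then gives $p=0$. So $\mL_0$ is cube-free, and $16+15=31$.

\smallskip
\textit{Setting} (II). The $24$ derivations $D_z$ span cube-free lines in the $24$ degrees not of the form $(\alpha,0,0)$. It suffices to find a cube-free plane in each of the $7$ degrees $(\alpha,0,0)$ with $\alpha\ne0$.

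Split $\F_2^3$ into four pairs $\{\beta_\nu,\beta_\nu+\alpha\}$. For $x\in\K_0^4$, consider the skew map of $N_3$ that kills $E_1-E_2$ and sends
\[
e_{\beta_\nu}[12]\mapsto x_\nu e_{\beta_\nu+\alpha}[12],\qquad e_{\beta_\nu+\alpha}[12]\mapsto-x_\nu e_{\beta_\nu}[12].
\]
It extends to a derivation of degree $(\alpha,0,0)$ and type $\sqrt{-1}\,x$. Let $\Delta\subseteq\K_0^4$ consist of the $8$ signed standard basis vectors and the $16$ vectors $\frac12(\pm1,\pm1,\pm1,\pm1)$. Every $\rho\in\Delta$ satisfies $\rho\cdot\rho=1$.

Suppose that the characteristic polynomial is a cube. By (A2), every fibre of the map $\rho\mapsto\rho\cdot x$ on $\Delta$ has size divisible by $3$. Let $\Lambda\ne0$ be the span of the differences of elements lying in a common fibre, so that $x\in\Lambda^\perp$. If $\Lambda$ were a line $\langle\ell\rangle$, choose $\rho\in\Delta$ with $\rho\cdot\ell\ne0$. Its fibre consists of vectors $\rho+c\ell$ with $2c(\rho\cdot\ell)+c^2(\ell\cdot\ell)=0$, so it has one or two elements, which is impossible. Hence $\dim\Lambda^\perp\le2$. There are finitely many possibilities for $\Lambda$, and $\K_0$ is infinite, so some plane of $\K_0^4$ meets all these spaces $\Lambda^\perp$ trivially. It gives the required cube-free plane, and $24+7\cdot2=38$.
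\end{proof}

\subsection{Division algebras with a prescribed completion}

The algebra $J_0$ is far from being a division algebra. The next lemma allows us to use it nevertheless.

\begin{lemma}\label{lem:approx}
Let $\F$ be a field over which there is a cyclic division algebra of degree $3$, and let $\F'=\F(\theta)$ be a quadratic extension, with $\theta^2\in\F$. Let $\hJ$ be an Albert algebra over $\F((t))$ having a unital subalgebra $H(\F'((t))^{3\times3},\hat\tau)$, for a unitary $\F'((t))/\F((t))$-involution $\hat\tau$. Then $\hJ\cong J\otimes\F((t))$ for some Albert division algebra $J$ over $\F(t)$.
\end{lemma}

\begin{proof}
Let $(E/\F,\sigma,a)$ be a cyclic division algebra of degree $3$. It remains a division algebra over $\F'$. Choose $b\in\F'[t]$ with $b(0)=b(-\theta)=1$ and $b(\theta)=a$. Put $g:=b/\bar b$, where the bar conjugates the coefficients. Then $g\bar g=1$, $g(0)=1$ and $g(\theta)=a$. Let $B$ be the cyclic algebra over $\F'(t)$ generated by $E$ and an element $j$, with $jx=\sigma(x)j$ for $x\in E$ and $j^3=g$. It has a unitary involution $\tau_0$ that fixes $E$ and sends $j$ to $j^{-1}$.

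In a basis formed by products of an $\F$-basis of $E$ with $1,j,j^2$, the reduced norm of $B$ is a cubic form with coefficients in $\F[g]$. At $t=\theta$ it specializes to the reduced norm of a division algebra over $\F'$, which is anisotropic. It follows that
\begin{equation}\label{eq:ord}
\operatorname{ord}_{t=\theta}\Nrd(x)\in3\Z\qquad\text{for all }x\in B^\times.
\end{equation}
On the other hand, $g$ is a cube in $\F'((t))$, so we may identify $\widehat B:=B\otimes_{\F(t)}\F((t))$ with $\F'((t))^{3\times3}$.

We will use the following observation twice. Let $\tau$ be a unitary involution of $\widehat B$ and let $y\in H(\widehat B,\tau)$ be invertible. If $y'\in H(\widehat B,\tau)$ is $t$-adically close to $y$, then $y'=wy\tau(w)$ with $w$ close to $1$. Indeed, the binomial series $w:=(y'y^{-1})^{1/2}$ satisfies $y\tau(w)=wy$.

By \cite[Proposition 2.18]{KMRT}, we have $\hat\tau(x)=\hat z\tau_0(x)\hat z^{-1}$ for an invertible $\hat z\in H(\widehat B,\tau_0)$. Choose $z\in H(B,\tau_0)$ close to $\hat z$, and put $\tau(x):=z\tau_0(x)z^{-1}$. Then $z=w\hat z\tau_0(w)$ for some $w$, and conjugation by $w$ is an isomorphism $(\widehat B,\hat\tau)\to(\widehat B,\tau)$. By (A3), $\hJ\cong J(\widehat B,\tau,\hat y,\hat c)$ for an admissible pair $(\hat y,\hat c)$. Applying the isomorphism in (A3) with the element $\hat c^{-1}\hat y$, we may replace this pair with
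\[
(\hat u,\hat\mu):=\bigl(\hat y^3/\Nrd(\hat y),\ \bar{\hat c}/\hat c\bigr).
\]

Choose $y\in H(B,\tau)$ close to $\hat y$. By weak approximation, choose $c\in\F'(t)$ close to $\hat c$, with order $1$ at $t=\theta$ and order $0$ at $t=-\theta$. The pair $(u,\mu):=(y^3/\Nrd(y),\bar c/c)$ is admissible, and $\mu$ has order $-1$ at $t=\theta$. By \eqref{eq:ord} and (A3), $J:=J(B,\tau,u,\mu)$ is a division algebra.

Finally, $u=w\hat u\tau(w)$ for some $w$ close to $1$. The element $\eta:=\mu/(\Nrd(w)\hat\mu)$ lies in $1+t\F'[[t]]$, and $\eta\bar\eta=1$ by admissibility. Its unique cube root $\zeta\in1+t\F'[[t]]$ therefore satisfies $\zeta\bar\zeta=1$. So $\zeta w$ carries $(\hat u,\hat\mu)$ to $(u,\mu)$, and $J\otimes\F((t))\cong\hJ$.
\end{proof}

\subsection{The construction}

We can now prove the main theorem. The passage from the graded pieces to the whole space follows the leading-term argument familiar from Springer's theorem on quadratic forms over valued fields.

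\begin{theorem}\label{thm:main}
There exist one-weight codes of alternating matrices with parameters
\[
\boxed{[25\times25,31,24]_{\Q(t)}}\qquad\text{and}\qquad\boxed{[25\times25,38,24]_{\K_0(t_1,\ldots,t_5)},}
\]
for every infinite field $\K_0$ of characteristic different from $2$ and $3$. In particular, the inequality $k\le m+n-d$ fails over these fields.
\end{theorem}

\begin{proof}
Let $\K_0$, $r$ and $k$ be as in (I) or (II). Take indeterminates $s_1,\ldots,s_r$, put $t_i:=s_i^2$, and set
\[
\F:=\K_0(t_1,\ldots,t_{r-1}),\qquad\K:=\F(t_r),\qquad\hK:=\F((t_r)),\qquad\Omega:=\K_0(s_1,\ldots,s_{r-1})((s_r)).
\]
The monomials $s^\epsilon$, for $\epsilon\in\{0,1\}^r$, form a $\hK$-basis of $\Omega$. If $J_0^\epsilon$ denotes the component of degree $\epsilon$, then
\[
\hJ:=\bigoplus_\epsilon J_0^\epsilon\otimes s^\epsilon\hK\subseteq J_0\otimes\Omega
\]
is a $\hK$-subalgebra with $\hJ\otimes_{\hK}\Omega=J_0\otimes\Omega$. So it is an Albert algebra over $\hK$.

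We check the hypotheses of Lemma~\ref{lem:approx}. In (I), the algebra $(\Q(\cos\frac{2\pi}9)/\Q,\sigma,5)$ is a division algebra, since $5$ is inert. In (II), the field $\K_0(t_1)$ has a cyclic cubic extension, by L\"uroth's theorem applied to the automorphism $x\mapsto1/(1-x)$ of $\K_0(x)$. Norms from the induced extension of $\F$ have $t_2$-degree divisible by $3$, so $t_2$ is not a norm and defines a cyclic division algebra. Next, let $e:=e_{(1,0,0)}$ and put
\[
\theta:=e,\ \ S:=\operatorname{diag}(1,1,s_1)\ \text{ in (I)},\qquad\theta:=s_1e,\ \ S:=\operatorname{diag}(1,s_4,s_5)\ \text{ in (II)}.
\]
Then $\theta^2$ equals $-1$ or $-t_1$, which is not a square in $\F$. The matrices of $\hJ$ with entries in $\Omega[e]$ form a unital subalgebra. The map $x\mapsto SxS^{-1}$ identifies it with $H(\hK[\theta]^{3\times3},\hat\tau)$, where $\hat\tau(y)=S^2\bar y^\top S^{-2}$. By Lemma~\ref{lem:approx}, we may thus write $\hJ=J\otimes_\K\hK$ for an Albert division algebra $J$ over $\K$.

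Let $\nu:\Omega^\times\to\Z^r$ be the lexicographic valuation given by the order in $s_r$, then by the order in $s_{r-1}$ of the lowest coefficient, and so on. Its residue field is $\K_0$, and $\nu(\hK^\times)=2\Z^r$. Let $\mathfrak m$ be its maximal ideal, which contains every series of positive order in $s_r$. Congruences modulo $\mathfrak m$ refer to coordinates in a $\K_0$-basis of $J_0$.

Let $D_1,\ldots,D_k$ be the union of bases of the spaces $\mL_\epsilon$ of Lemma~\ref{lem:gradings}, and let $\epsilon_i$ be the degree of $D_i$. Then $s^{\epsilon_i}D_i\in\Der(\hJ)=\Der(J)\otimes_\K\hK$, and $h_0\in\hJ$ has trace zero. Since $\K$ is $t_r$-adically dense in $\hK$, there are $\widetilde D_i\in\Der(J)$ and $h\in J$ with $\Tr(h)=0$ such that
\[
s^{-\epsilon_i}\widetilde D_i\equiv D_i,\qquad h\equiv h_0\pmod{\mathfrak m}.
\]

Let $D=\sum_ic_i\widetilde D_i$, with $c_i\in\K$ not all zero. Among the nonzero elements $c_is^{\epsilon_i}$, choose one of least valuation, say $\pi=c_js^{\epsilon_j}$. Since $\nu(\K^\times)\subseteq2\Z^r$, the quotient $c_is^{\epsilon_i}/\pi$ lies in $\mathfrak m$ whenever $\epsilon_i\ne\epsilon_j$. So $\pi^{-1}D$ has integral entries and reduces to a nonzero element of $\mL_{\epsilon_j}$. In particular, $D\ne0$. If the characteristic polynomial of $D$ were a cube, so would be that of $\pi^{-1}D$. Its roots are integral for an extension of $\nu$ to $\overline\Omega$, so its reduction would be a cube as well, contradicting Lemma~\ref{lem:gradings}. Hence the $\widetilde D_i$ span a cube-free space $\mL\subseteq\Der(J)$ of dimension $k$.

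Finally, let $x\in J$ be nonzero. In a homogeneous basis of $J_0$, the coordinate of $x$ at a vector of degree $\epsilon$ lies in $s^\epsilon\hK$. After division by a coordinate of least valuation, $x$ therefore reduces to a nonzero homogeneous element of $J_0$. If $x$ were $h$-null, this element would be $h_0$-null, again contradicting Lemma~\ref{lem:gradings}. Proposition~\ref{prop:code}, applied to $J$, $\mL$ and $h$, concludes the proof.
\end{proof}

\begin{corollary}
Let $\K$ be one of the fields in Theorem~\ref{thm:main}, and let $k\in\{31,38\}$ be the corresponding dimension. For every $e\ge1$, there is a one-weight $[25e\times25e,ke,24e]_\K$ code. Its dimension exceeds the right-hand side of \eqref{eq:weak} by $(k-26)e$.
\end{corollary}

\begin{proof}
The field $\K=\F(t_r)$ has degree $e$ over its subfield $\F(t_r^e)$, which is isomorphic to $\K$. Restricting scalars to this subfield multiplies all dimensions and all ranks by $e$.
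\end{proof}

We close with three questions that our methods leave open.
\begin{enumerate}
\item Does \eqref{eq:weak} hold over $\Q$? It is attained by Theorem~\ref{thm:Q}, but there are no Albert division algebras over number fields.
\item Does \eqref{eq:weak} fail over some infinite field of characteristic $2$ or $3$?
\item For which even $d\ge8$ does \eqref{eq:strong} hold over every infinite field?
\end{enumerate}

\end{document}
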